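\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Convex curves in flag manifolds and the\\
8-vertex, 12-vertex and $2n$-vertex theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ghys theorem on four zeroes of the Schwarzian derivative and the six vertex theorem of
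Mukhopadhyaya are the cases $A_1\times A_1$ and $A_2$ of one statement: a closed convex
curve in the flag manifold of a split real group of rank two has at least as many vertices as
the group has roots. We prove this statement. Type $B_2$ gives an eight vertex theorem for
Legendrian curves in $\RP^3$, and type $G_2$ gives a twelve vertex theorem for integral
curves of the Cartan distribution. We also extend the Ghys theorem to a $2n$-vertex theorem
on the quadric of signature $(n,n)$, for every $n$. All the bounds are sharp.
\end{abstract}

\section{Introduction}

At each point a convex plane curve has an osculating conic, and a diffeomorphism of $\RP^1$
has an osculating projective transformation. Two theorems of projective geometry say that
these objects must be stationary many times. By S.~Mukhopadhyaya \cite{M}, {\it the osculating
conic of a closed convex curve is stationary at 6 points at least}. By E.~Ghys \cite{G}, {\it the
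osculating projective transformation is stationary at 4 points at least}; these points are the
zeroes of the Schwarzian derivative. For the literature around these results see
\cite{OT3,TU,Gh}.

V.~Ovsienko and S.~Tabachnikov \cite{OT2} derived polygonal versions of both theorems from a
discrete form of the theorem of M.~Barner \cite{Ba}. That approach uses the fact that conics,
and graphs of projective transformations, form linear systems. A second approach
\cite{GMO,OT1} compares two differential operators whose solutions are periodic up to sign. It is
natural to ask how the sequence $4,6$ continues. V.~Arnold \cite{A} considered osculating
plane cubics and found 10 stationary points, but only for curves close to an oval of a cubic;
see \cite{GTT} for a discussion.

We continue the sequence by changing the group. The numbers 4 and 6 count the roots of
$A_1\times A_1$ and $A_2$. There are two more root systems of rank two, $B_2$ and $G_2$, with 8
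and 12 roots, and we show that each has its own vertex theorem. The first one is a statement
of classical projective geometry: {\it a closed convex Legendrian curve in $\RP^3$ has at least
8 points of 7-point contact with its osculating twisted cubic}. No closeness to a model
curve is assumed.

More generally, a curve in the flag manifold of a split group $G$ is osculated by flag
manifolds of a subgroup $H$ whenever $H$ contains a principal three-dimensional subgroup. If the
ranks of $G$ and $H$ differ by one, then being stationary is a single condition, and one can
speak of vertices. Our main theorem says that {\it a closed convex curve has at least
$\dim G/H+1$ vertices}. It covers all such pairs with $G$ simple, among them an infinite series that
begins with the Ghys theorem.

The local invariants involved go back to E.~Wilczynski \cite{W}; see \cite{DZ,KL} for modern
accounts that include $G_2$. To the best of our knowledge, the global bounds are new, apart from the
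two theorems quoted above and the case mentioned in Example \ref{LowEx}. Neither
of the two known approaches applies directly to $B_2$ or $G_2$: the model curves do not form a linear system,
and there is no second operator with periodic solutions. As in Barner's proof, we fix a point
of the curve and apply the Rolle theorem repeatedly, and we use the factorization of disconjugate
operators due to G.~P\'olya \cite{P}. The new difficulty is that the resulting differential
expressions are nonlinear. For $G_2$ we need a Rolle theorem for a nonlinear expression of
order four (Proposition \ref{FourPro}).

\section{Theorems on projective curves}\label{CurveSection}

This section states the three principal cases without Lie theory; they are proved in Section
\ref{ProofSection}. All curves are $C^\infty$, and $D=d/dt$.

A closed curve in $\RP^m$ is {\it convex} if every hyperplane meets it at most $m$ times,
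counting multiplicities. Such a curve has local lifts $\gamma(t)\in\R^{m+1}$ with constant nonzero
Wronskian. They are annihilated by a unique operator $L=D^{m+1}+\cdots$, which has no term of order $m$.
Given a function $u(t)$, put
\begin{equation}\label{SymEq}
\Lambda_0=1,\quad\Lambda_1=D,\quad
\Lambda_{j+1}=D\Lambda_j+j(m+1-j)\,u\,\Lambda_{j-1},\qquad L_0=\Lambda_{m+1}.
\end{equation}
The operator $L_0$ is the $m$-th symmetric power of $D^2+u$; it describes a rational normal
curve. We always choose $u$ so that $L$ and $L_0$ have the same term of order $m-1$.

\subsection{The 8 vertex theorem}

Let $\omega$ be a symplectic form on $\R^4$. A curve in $\RP^3$ is Legendrian if
$\omega(\gamma,\gamma')=0$. For such a curve,
\begin{equation}\label{FourthEq}
L=L_0+\theta,\qquad L_0=D^4+10uD^2+10u'D+3u''+9u^2,
\end{equation}
and $\theta\,dt^4$ does not depend on the parameter. Near $t=0$ one can choose the parameter
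so that $u=0$. Solving $\gamma''''=-\theta\gamma$ by Taylor expansion, one obtains affine
coordinates in which the curve is
$$
x_2=\frac{x_1^2}{2}-\frac{\theta(0)}{72}\,x_1^6+O(x_1^7),\qquad x_3=\frac{x_1^3}{6}+O(x_1^7).
$$
Thus the curve has 6-point contact with its osculating twisted cubic, and the contact is at least 7-point
exactly at the zeroes of $\theta$. We call these points vertices.

\begin{thm}\label{EightThm}
A closed convex Legendrian curve in $\RP^3$ has at least 8 vertices.
\end{thm}

\begin{ex}
Convexity cannot be dropped. The embedded curve $(\cos t:\sin t:\cos5t:\sin5t)$, $t\in\R/\pi\mathbb Z$, is
Legendrian for $\omega=5\,dx_1\wedge dx_2-dx_3\wedge dx_4$. Here $L=D^4+26D^2+25$, and $\theta$ is a
nonzero constant.
\end{ex}

\subsection{The 12 vertex theorem}

Identify $\R^7$ with the imaginary split octonions. The equation $\gamma\cdot\gamma=0$ defines
a quadric in $\RP^6$, and the equation $\gamma\cdot\gamma'=0$ defines a field of 2-planes on
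it. This is the Cartan distribution \cite{Ca}; its symmetry group is the split form of $G_2$. For
a convex integral curve of this distribution,
\begin{equation}\label{SeventhEq}
L=L_0+\theta D+\tfrac12\theta',
\end{equation}
and $\theta\,dt^6$ does not depend on the parameter. The zeroes of $\theta$ are the points at
which the osculating rational normal sextic is stationary. Again we call them vertices.

\begin{thm}\label{TwelveThm}
A closed convex curve in $\RP^6$ tangent to the Cartan distribution has at least 12 vertices.
\end{thm}

\subsection{The $2n$ vertex theorem}

Let $\langle\,,\rangle$ be a form of signature $(n,n)$ on $\R^{2n}$, $n\ge2$.

\begin{defi}\label{QuadricDef}
A closed curve $\gamma$ in $\RP^{2n-1}$ is a {\it convex isotropic curve} if

(a) the vectors $\gamma,\gamma',\dots,\gamma^{(n-2)}$ span an isotropic subspace of dimension
$n-1$, and $\langle\gamma^{(n-1)},\gamma^{(n-1)}\rangle\ne0$;

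(b) for any two distinct parameter values $s,t$ on the circle and every $r\le n-1$, the matrix
$\big(\langle\gamma^{(i)}(s),\gamma^{(j)}(t)\rangle\big)_{0\le i,j<r}$ is nonsingular.
\end{defi}

Condition (b) says that the isotropic osculating flags are pairwise in general position. A
flattening is a zero of $\det(\gamma,\gamma',\dots,\gamma^{(2n-1)})$.

\begin{thm}\label{QuadricThm}
A closed convex isotropic curve in $\RP^{2n-1}$ has at least $2n$ flattenings.
\end{thm}

\begin{ex}\label{LowEx}
For $n=2$ the curve is the graph of a diffeomorphism in the hyperboloid $\RP^1\times\RP^1$, and
we recover the Ghys theorem. For $n=3$ one can take the tangent lines of a closed convex curve
in $\RP^3$, viewed as points of the Klein quadric. The theorem then gives six points at which
the osculating linear line complex is stationary. This case belongs to classical line geometry,
and we claim no priority for it.
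\end{ex}

Each of the bounds 8, 12 and $2n$ is attained.

\section{Main Theorem}

\subsection{Convex curves and their vertices}

Let $\fg$ be a split real semisimple Lie algebra and $G$ the group of real points of its adjoint
algebraic group. Fix a Borel subgroup $B$, the opposite unipotent subgroup $N^-$, and
generators $f_i$ of $\fn^-$ corresponding to the simple roots. The element $F=\sum f_i$ belongs
to a principal $\fsl_2$-triple $(E,2\rho,F)$, where $\rho$ is the Cartan element that multiplies each root vector by its
height \cite{Ko}. In any representation we call the eigenvalues of $\rho$ heights.

We consider the following subalgebras $\fh\subset\fg$ containing this triple.
$$
\begin{array}{c|ccccc}
\fg&\fsl_3(\R)&\fsp_4(\R)&\fg_2&\fso(n,n),\ n\ge2&\fso(4,3)\\
\fh&\fsl_2(\R)&\fsl_2(\R)&\fsl_2(\R)&\fso(n,n-1)&\fg_2\\ \hline
d&3&4&6&n&4
\end{array}
$$
By Dynkin's classification \cite{Dy}, the table contains every pair with $\fg$ simple in which
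$\fh$ is semisimple, contains a principal triple, and has rank one less than $\fg$. We do not use
this fact. In each case $\fg=\fh\oplus\fm$, where $\fm$ is an irreducible $\fsl_2$-module of dimension
$2d-1$. Let $Z$ be its highest vector, of height $d-1$, and let $H\subset G$ be the connected
subgroup with Lie algebra $\fh$.

\begin{defi}
A curve $\Gamma:S^1\to G/B$ is {\it convex} if any two of its points are opposite flags and its
local lifts $g(t)\in G$ satisfy $g^{-1}g'\in\sum a_i(t)f_i+\fb$ with nowhere vanishing functions $a_i$.
\end{defi}

This is a smooth counterpart of the positive curves of \cite{FG}. We use the normal form of
Drinfeld and Sokolov \cite{DS}: the second condition implies that $\Gamma$ has a unique lift $g(t)$, the {\it canonical frame}, with
\begin{equation}\label{FrameEq}
g^{-1}g'=F+U(t),\qquad [E,U(t)]=0.
\end{equation}
By uniqueness, $g$ is periodic. Write
$$
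U=U_{\fh}+\theta Z,\qquad U_{\fh}\in\fh.
$$
A change of parameter multiplies $g$ on the right by an element of the Borel subgroup of the
principal $PGL_2$, and the differential $\theta\,dt^d$ stays the same.

\begin{defi}
A {\it vertex} of $\Gamma$ is a zero of $\theta$.
\end{defi}

The submanifold $g(t)HB/B$ is the osculating flag manifold of $H$. By (\ref{FrameEq}), the point
$g(t)H\in G/H$ has zero velocity exactly at the vertices.

\begin{thm}\label{MainThm}
For each pair in the table and each closed convex curve in $G/B$, either $\theta\equiv0$ or
$\theta$ changes sign at least $2d=\dim G/H+1$ times on the circle. For every $m\ge d$ there is a closed convex
curve with exactly $2m$ vertices.
\end{thm}

The proof takes the rest of this section. Until Section \ref{SharpSection} we assume that
$\theta\not\equiv0$.

\subsection{Counting sign changes}

For a function $y$ on an open interval, let $S(y)$ be the supremum of the numbers $N$ such that
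$y$ takes nonzero values of alternating signs at some $N+1$ points. The mean value theorem gives
the following.

\begin{lem}\label{RolleLem}
If a $C^1$ function $y\not\equiv0$ tends to zero at both ends of the interval, then $S(y')\ge S(y)+1$.
\end{lem}

We also need a version of order two. A {\it hump} of a continuous function $w$ on $\R$ is a
connected component of the set $\{w\ne0\}$.

\begin{lem}\label{HumpLem}
Let $w$ and $T$ be continuous on $\R$, with $wT>0$ for large $|t|$.

{\rm(a)} If every hump of $w$ contains a point at which $wT<0$, then $S(T)\ge S(w)+2$.

{\rm(b)} The hypothesis of {\rm(a)} holds if $w$ and another function $y$ are $C^1$, satisfy
$t\,wy<0$ for large $|t|$, and
$$
w'=y+\alpha_1w,\qquad y'=T+\alpha_2y+\beta w,
$$
where $\alpha_1,\alpha_2,\beta$ are continuous and $\beta\ge0$.
\end{lem}

\begin{proof}
(a) Take humps $I_0<\dots<I_N$ of alternating signs and points $t_j\in I_j$ at which $wT<0$.
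If $w$ has the same sign near $-\infty$ as on $I_0$, then near $-\infty$ the sign of $T$ is
opposite to that of $T(t_0)$. Otherwise the hump adjacent to $-\infty$ precedes $I_0$ and contains a point
at which the sign of $T$ is opposite to that of $T(t_0)$. The same holds on the right. So $T$
alternates at $N+3$ points.

(b) Suppose, say, that $w>0$ and $T\ge0$ on a hump. Then $y\exp(-\int\alpha_2)$ does not decrease
there. The derivative of $w\exp(-\int\alpha_1)$ has the sign of $y$, so $y$ takes positive values
arbitrarily close to the left end of the hump if this end is finite. If it is $-\infty$, the
same is true by assumption. Likewise $y$ takes negative values arbitrarily close to the right
end, a contradiction.
\end{proof}

\subsection{Sending a point to infinity}

Choose a point $x\in S^1$ with $\theta(x)\ne0$. It suffices to prove that
\begin{equation}\label{GoalEq}
S(\theta)\ge2d-1\quad\hbox{on the interval } S^1\setminus\{x\},
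\end{equation}
because $2d$ points of alternation give $2d$ sign changes on the circle.

Let $w_0$ be the standard Weyl element of the principal $PSL_2(\R)$. It sends $\rho$ to $-\rho$, and
$w_0\exp F=\exp(-F)\,b_0$ with $b_0\in B\cap PSL_2(\R)$. Translate $\Gamma$ so that $g(x)=w_0$.
All other points of $\Gamma$ are opposite to $w_0B$, so on $S^1\setminus\{x\}$ we have
\begin{equation}\label{GaussEq}
g=g_-g_+,\qquad g_-\in N^-,\quad g_+\in B,\qquad g_-^{-1}g_-'=\sum a_if_i,
\end{equation}
with nowhere vanishing $a_i$. The factor $g_-$ does not depend on the parameter.

Let $s$ be the parameter near $x$, with $s=0$ at $x$. For $s\neq0$ let $\delta_s=s^\rho\in G$; it multiplies
vectors of height $j$ by $s^j$.

\begin{lem}\label{InfLem}
For small $s\ne0$,
$$
g_-(s)=\delta_s\,\hat g_-(s)\,\delta_s^{-1},\qquad g_+(s)=\delta_s\,\hat g_+(s)\,\delta_s,
$$
where $\hat g_\pm$ are smooth at $s=0$ and $\hat g_-(0)=\exp(-F)$. Moreover, $\hat g_-$ and
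$\hat g_+$ agree up to $O(s^d)$ with smooth curves in $\exp(\fh\cap\fn^-)$ and $H\cap B$,
respectively.
\end{lem}

\begin{proof}
Let $U_j$ be the component of $U$ of height $j$; only $j\ge1$ occur. The curve
$c_s(\sigma)=\delta_sw_0^{-1}g(s\sigma)\delta_s^{-1}$ satisfies
\begin{equation}\label{ScaleEq}
c_s^{-1}\frac{dc_s}{d\sigma}=F+\sum_js^{j+1}U_j(s\sigma),\qquad c_s(0)=1.
\end{equation}
This equation is smooth in $s$, including at $s=0$. Hence
$\hat g(s)=w_0c_s(1)=\delta_s^{-1}g(s)\delta_s^{-1}$ is smooth at $0$, with
$\hat g(0)=\exp(-F)b_0\in N^-B$. Let $\hat g_\pm$ be its factors.

The $\fm$-component of the right side of (\ref{ScaleEq}) is $s^d\theta(s\sigma)Z$. Deleting it
changes $\hat g$ by $O(s^d)$ and gives a curve in $H$ with the same value at $s=0$. Since
$\rho\in\fh$, we have $\fh=(\fh\cap\fn^-)\oplus(\fh\cap\fb)$. So for small $s$ the two factors of this
curve lie in the stated subgroups.
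\end{proof}

In particular, the coefficient of $f_i$ in $\log g_-$, which is a primitive of $a_i$, is
asymptotic to $-1/s$. It runs from $-\infty$ to $+\infty$, so all the $a_i$ are positive.

\subsection{The orthogonal pairs}\label{OrthSection}

Let $\fg=\fso(n,n)$. Take a basis $e_1,\dots,e_{n-1},e_+,e_-,e_{1-n},\dots,e_{-1}$ of $\R^{2n}$
whose nonzero scalar products are $\langle e_+,e_-\rangle=1$ and
$\langle e_j,e_{-j}\rangle=(-1)^{n-j}$. The generators of $\fn^-$ are
$$
f_j:\ e_j\mapsto e_{j+1},\ \ e_{-j-1}\mapsto e_{-j}\quad(j\le n-2),\qquad
f_\pm:\ e_{n-1}\mapsto e_\pm,\ \ e_\mp\mapsto e_{1-n}.
$$
For $j>0$ the vector $e_j$ has height $n-j$. The algebra $\fh$ is the annihilator of the vector
$\nu=e_+-e_-$ of height zero, and $Z$ is the multiple of $\nu\wedge e_1$ with $Z\nu=e_1$. The frame $g$ lies in
the identity component of $G$, and we lift it to $SO(n,n)$ over $S^1\setminus\{x\}$.

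Put $y_j=\langle\nu,g_-e_j\rangle$ for $1\le j\le n-1$. Since $\langle\nu,g_-e_\pm\rangle=\mp1$,
equation (\ref{GaussEq}) gives
$$
y_j'=a_jy_{j+1}\quad(j\le n-2),\qquad y_{n-1}'=a_--a_+.
$$
By Lemma \ref{InfLem}, $y_j=s^{j-n}\langle\nu,\hat g_-e_j\rangle=O(s^j)$, so $y_j$ tends to zero
at both ends of the interval.

Next, write
$$
g_+\nu=\lambda e_+-\lambda^{-1}e_-+\sum_{j=1}^{n-1}z_je_j,
$$
choosing the sign of the lift so that $\lambda>0$. By Lemma \ref{InfLem},
$g_+\nu=\pm\delta_s(\nu+O(s^n))$. Hence $\lambda\to1$ and $z_j\to0$ at both ends. By (\ref{FrameEq}),
$(g\nu)'=\theta\,ge_1=\mu\theta\,g_-e_1$, where $\mu$ does not vanish. Expanding this equation in
the moving basis $g_-e_\bullet$, we obtain
$$
\lambda^2=a_+/a_-,\qquad\lambda'=-a_+z_{n-1},\qquad z_{j+1}'=-a_jz_j,\qquad z_1'=\mu\theta.
$$

Thus in the sequence
$$
y_1,\ \dots,\ y_{n-1},\ \lambda-1,\ z_{n-1},\ \dots,\ z_1,\ \theta
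$$
each of the first $2n-1$ functions tends to zero at both ends, and its derivative is the next
function times a nowhere vanishing factor. None of them is identically zero, since $\theta$ is
not. Lemma \ref{RolleLem} gives $S(\theta)\ge2n-1$, which is (\ref{GoalEq}).

The pair $(\fso(4,3),\fg_2)$ reduces to the case $n=4$ by triality. Two different transpositions of the
outer nodes of the Dynkin diagram $D_4$ fix subalgebras $\fg$ and $\tilde\fh$ of $\fso(4,4)$. Both are
isomorphic to $\fso(4,3)$, both contain the principal triple, and $\fg\cap\tilde\fh=\fg_2$. The
inclusion $\fg\subset\fso(4,4)$ respects $\fb$, $\fn^-$ and $w_0$. It therefore takes convex curves to
convex curves and canonical frames to canonical frames. Since $U_{\fh}\in\tilde\fh$ and
$Z\notin\tilde\fh$, the functions $\theta$ of the two pairs differ by a nonzero constant factor.

\subsection{The pairs of rank two}\label{RankSection}

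Now let $\fh=\fsl_2$ and $d=3,4,6$. Denote the simple roots by $\alpha,\beta$, with $\alpha$ short
if the lengths differ, and write $g_-^{-1}g_-'=af_\alpha+bf_\beta$. On $S^1\setminus\{x\}$ choose a
new parameter $t$ in which
$$
a^2b=1,\qquad\hbox{and put}\qquad\varphi=a'/a,\qquad K=a''/a=\varphi'+\varphi^2.
$$
From now on primes, $u$ and $\theta$ refer to this parameter.

\begin{lem}\label{ThetaLem}
Up to a nonzero constant factor, $\theta$ equals
$$
\begin{array}{ll}
K'&\hbox{if }d=3,\\[2pt]
K''-\frac3{10}K^2&\hbox{if }d=4,\\[2pt]
k''''-52kk''-33k'^2+192k^3,\quad k=K/28,&\hbox{if }d=6.
\end{array}
$$
\end{lem}

\begin{proof}
Consider the standard representation of $\fg$, of dimension $m+1=3,4,7$. It has a basis
$v_j=F^jv_0$, where $v_0$ is the highest vector, and $Ev_j=j(m+1-j)v_{j-1}$. Normalize $Z$ so that its
only nonzero values on the basis are $Zv_m=-v_0$ for $m=2,3$, and $Zv_5=-v_0/2$, $Zv_6=-v_1/2$ for $m=6$.
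(The last two coefficients are equal because $Z$ is skew for the invariant quadratic form.)
Write $U=-uE+\theta Z$. Eliminating $gv_1,\dots,gv_m$ from (\ref{FrameEq}), we see that $gv_0$ is
annihilated by
$$
L=L_0+\theta\quad(m=2,3),\qquad L=L_0+\theta D+\tfrac12\theta'\quad(m=6).
$$

The vector $g_-v_0$ is another lift of the same projective curve. We have
$(g_-v_{j-1})'=c_j\,g_-v_j$ and $(g_-v_m)'=0$, where $(c_1,\dots,c_m)$ is $(a,b)$, $(a,b,a)$ or $(a,b,a,a,b,a)$.
Since $a^{-1}Db^{-1}Da^{-1}=D^2-K$, this lift is annihilated by
$$
(D^2-K)D,\qquad D(D^2-K)D,\qquad D(D^2-K)D(D^2-K)D,
$$
respectively. These operators have no term of order $m$. So both lifts have constant
Wronskian, and these operators equal $L$.

It remains to compare coefficients. For $m=2$ we have $L_0=D^3+4uD+2u'$, so $\theta=K'/2$. For
$m=3$, (\ref{FourthEq}) gives $u=-K/10$ and $\theta=-3u''-9u^2$. For $m=6$, by (\ref{SymEq}), the
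coefficient of $D^5$ in $L_0$ is $56u$, so $u=-k$. The coefficients of $D$ in $L_0$ and in $L$ are
$$
40u''''+1408uu''+1180u'^2+2304u^3\qquad\hbox{and}\qquad28u''''+784(uu''+u'^2).
$$
Hence $\theta=-12(u''''+52uu''+33u'^2+192u^3)$.
\end{proof}

The next lemma is where we use that the curve closes up smoothly at $x$.

\begin{lem}\label{KLem}
The parameter $t$ runs over $\R$, and $S(K)\ge d+1$. There is a constant $c\ne0$ such that, as
$|t|\to\infty$,
\begin{equation}\label{AsymEq}
\varphi=O(|t|^{-d-1}),\qquad K^{(j)}\sim(c\,t^{-d-2})^{(j)}\quad\hbox{for all }j\ge0.
\end{equation}
\end{lem}

\begin{proof}
On $\R^6$ with coordinates $X,Y,A_1,A_2,A_3,z$ consider the fields
$$
\xi_\alpha=\partial_X+Y\partial_{A_1}+A_1\partial_{A_2}+A_2\partial_{A_3}+A_1^2\partial_z,
\qquad\xi_\beta=\partial_Y,
$$
which come from the Hilbert--Cartan equation. Project them to the first $d$ coordinates. The
successive brackets of $\xi_\beta$ with $\xi_\alpha$ are, up to sign,
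$\partial_{A_1}$, $\partial_{A_2}+2A_1\partial_z$, $\partial_{A_3}-2Y\partial_z$ and $0$, and
$[\xi_\beta,\partial_{A_1}]=0$. So the projected fields satisfy the Serre relations of $\fn^-$. They are
complete and define a right action of $N^-$ on $\R^d$. By means of the orbit of the origin, we
regard the coordinates as functions on $N^-$. They have weights $1,1,2,3,4,5$, where weight
$j$ means that conjugation by $\delta_s$ multiplies the function by $s^{-j}$.

Define $\eta_0,\dots,\eta_{d-2}$ by
\begin{gather*}
\eta_0=Y-X,\qquad\eta_j=A_j-\frac{X^{j+1}}{(j+1)!}\quad(j=1,2,3),\\
\eta_4=z-\frac{X^5}{20}-X^2\eta_2+2X\eta_3-\eta_1\eta_2+\eta_0\eta_3.
\end{gather*}
The function $\eta_j$ has weight $j+1$ and vanishes on $\exp(\R F)$. By Lemma \ref{InfLem}, its
restriction to the curve $g_-$ is $s^{d-j-1}$ times a smooth function of $s$. So it tends to zero
at both ends. Along the curve, differentiation is given by $a\xi_\alpha+b\xi_\beta$. Hence
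$$
\eta_4'=(a+b)\eta_3,\qquad\eta_j'=a\eta_{j-1}\quad(j=1,2,3),\qquad\eta_0'=b-a=(1-a^3)/a^2.
$$
We have $a\not\equiv1$ because $\theta\not\equiv0$. Applying Lemma \ref{RolleLem} $d-1$ times, we
get $S(a-1)\ge d-1$.

By Lemma \ref{InfLem}, $sX$ is smooth and equals $-1$ at $s=0$. So $1/X$ is a smooth local
coordinate at $x$. Since $a^{-3}-1=d\eta_0/dX$, the function $a-1$ is $X^{-d}$ times a smooth function of
$1/X$. Also $d/dt=a\,d/dX$. It follows that $t$ runs over $\R$, that $X/t\to1$, that
$\varphi=O(|t|^{-d-1})$, and that $K$ is $X^{-d-2}$ times a smooth function of $1/X$. Let $c$ be the value of
this function at $x$. By Lemma \ref{ThetaLem}, $\theta X^{2d}$ tends to a nonzero multiple of $c$. But
$\theta\,dt^d$ does not vanish at $x$, so $c\ne0$. This proves (\ref{AsymEq}).

Finally, $a-1$ and $a'$ tend to zero at both ends, so $S(K)=S(a'')\ge d+1$.
\end{proof}

For $d=3$, Lemma \ref{RolleLem} gives $S(K')\ge5$. This is the six vertex theorem.

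For $d=4$, put $T=K''-\frac3{10}K^2$ and $y=K'-\frac3{10}\varphi K$. Since $\varphi'=K-\varphi^2$,
$$
K'=y+\tfrac3{10}\varphi K,\qquad y'=T-\tfrac3{10}\varphi y+\tfrac{21}{100}\varphi^2K.
$$
By (\ref{AsymEq}), $KT>0$ and $t\,Ky<0$ for large $|t|$. Lemma \ref{HumpLem} gives
$S(T)\ge S(K)+2\ge7$, which is (\ref{GoalEq}).

For $d=6$ we have $S(K)\ge7$, and (\ref{GoalEq}) follows from the next proposition.

\subsection{A nonlinear Rolle theorem of order four}

\begin{pro}\label{FourPro}
Let $a$ be a positive smooth function on $\R$, and let $\varphi=a'/a$ and $k=a''/(28a)$. Suppose that, as
$|t|\to\infty$, we have $t\varphi\to0$ and $k^{(j)}\sim(c\,t^{-8})^{(j)}$ for $0\le j\le4$, where $c\ne0$. Then
$$
T=k''''-52kk''-33k'^2+192k^3
$$
satisfies $S(T)\ge S(k)+4$.
\end{pro}

The plan is to find a second order equation $k''=\Phi(k,k')$ all of whose solutions satisfy $T=0$,
and then to pass from $k$ to $T$ in two steps, through $w=k''-\Phi(k,k')$.

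On the half-cylinder
$$
C=\{(r,\zeta,q):\ r>0,\ \ q^2=1-2\zeta-\zeta^2/2\}
$$
we have $-2-\sqrt6\le\zeta\le-2+\sqrt6$ and $q^2\le3$. Consider the tangent vector field $V$ given by
$$
Vr=r^2q,\qquad V\zeta=-3r\zeta q,\qquad Vq=3r\zeta(1+\zeta/2),
$$
and the following functions, for which $k_{j+1}=Vk_j$:
\begin{align*}
k_0&=\tfrac18r^2\,(16-8\zeta-5\zeta^2),\\
k_1&=\tfrac12r^3q\,(8+2\zeta+5\zeta^2),\\
k_2&=\tfrac32r^4\,(8-8\zeta-3\zeta^2+16\zeta^3+5\zeta^4),\\
k_3&=3r^5q\,(16-4\zeta+3\zeta^2-40\zeta^3-20\zeta^4),\\
k_4&=3r^6\,(80-120\zeta-15\zeta^2+173\zeta^3-294\zeta^4-480\zeta^5-100\zeta^6).
\end{align*}
(These formulas describe the rational normal sextic as seen from a point of the quadric that
corresponds to a binary form with two double roots. We do not need this interpretation.) Multiplying out
the polynomials gives
\begin{align}
k_4&=52k_0k_2+33k_1^2-192k_0^3,\label{Id1}\\
3k_1^2-2k_0k_2&=-\tfrac{243}8\,r^6\zeta^3(8+\zeta),\label{Id2}\\
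4k_1k_2-2k_0k_3&=\tfrac{729}4\,r^7q\,\zeta^3(4+\zeta),\label{Id3}\\
5k_1k_3-2k_0k_4&=\tfrac{729}4\,r^8\zeta^3(-36+41\zeta+41\zeta^2+5\zeta^3).\label{Id4}
\end{align}
Also, the function $a_*=r^7(32-56\zeta-14\zeta^3-7\zeta^4)$ satisfies
\begin{equation}\label{Id5}
Va_*=7r^8q\,(32-32\zeta+4\zeta^3+5\zeta^4),\qquad V^2a_*=28k_0a_*.
\end{equation}

\begin{lem}\label{PhiLem}
There are $C^1$ functions $\Phi(k,p)$ and $\Psi(k,p)$ on $\R^2$ such that $k_2=\Phi(k_0,k_1)$ and
$k_3=\Psi(k_0,k_1)$. They are homogeneous of weights $4$ and $5$ when $k$ and $p$ have weights $2$ and $3$.
The function $\Phi$ is even in $p$, is smooth for $k<0$, and satisfies $\Phi(k,0)>0$ for $k\ne0$. Moreover,
\begin{gather}
p\Phi_k+\Phi\Phi_p=\Psi,\qquad p\Psi_k+\Phi\Psi_p=52k\Phi+33p^2-192k^3,\label{InvEq}\\
38k-\Psi_p\ge\tfrac14\Phi_p^2.\label{KeyEq}
\end{gather}
\end{lem}

\begin{proof}
The function $k_1$ vanishes only where $q=0$, that is, where $\zeta=-2\pm\sqrt6$, and there $\pm k_0>0$.
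So $(k_0,k_1)$ maps $C$ to $\R^2\setminus\{0\}$. Being homogeneous, it induces a map from the ellipse $r=1$ to
the circle of weighted rays in the plane. The fields $r\partial_r$ and $V/\zeta$ form a smooth frame on
$C$. By (\ref{Id2}), the Jacobian of $(k_0,k_1)$ in this frame is $\frac{243}8r^6\zeta^2(8+\zeta)$,
which is positive for $\zeta\ne0$. Hence the map of circles is locally strictly monotone. The ray
$\{k>0,\ p=0\}$ has one preimage, so the degree is $\pm1$.

Thus $(k_0,k_1):C\to\R^2\setminus\{0\}$ is a
homeomorphism, and it is a local diffeomorphism where $\zeta\neq0$. This defines continuous homogeneous functions $\Phi$ and $\Psi$, which we set equal to zero at the origin.
They are smooth except at the origin and on the two curves $(k,p)=(2r^2,\pm4r^3)$, where $\zeta=0$. The
symmetry $q\mapsto-q$ shows that $\Phi$ is even in $p$, and (\ref{Id2}) shows that $k_2>0$ where $q=0$.

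In the coordinates $(k,p)$ we have $r\partial_r=2k\partial_k+3p\partial_p$ and
$V=p\partial_k+\Phi\partial_p$. Hence
$$
\partial_p=\frac{k_1\,r\partial_r-2k_0V}{3k_1^2-2k_0k_2},
$$
and (\ref{Id2})--(\ref{Id4}) give
\begin{equation}\label{PartialEq}
\Phi_p=-6rq\,\frac{4+\zeta}{8+\zeta},\qquad
\Psi_p=6r^2\,\frac{36-41\zeta-41\zeta^2-5\zeta^3}{8+\zeta}.
\end{equation}
These expressions are continuous across $\zeta=0$. So are $\Phi_k$ and $\Psi_k$, by the Euler relation,
because $k\ne0$ there. All four partial derivatives have positive weight, so they tend to zero at the origin.
Therefore $\Phi$ and $\Psi$ are $C^1$. The equations (\ref{InvEq}) restate $Vk_2=k_3$ and (\ref{Id1}).

Finally, by (\ref{PartialEq}),
$$
38k-\Psi_p=r^2\,\frac{1568+72\zeta+72\zeta^2+25\zeta^3}{4(8+\zeta)}.
$$
We have $-9/2<\zeta<1/2$. The numerator is an increasing function of $\zeta$ and exceeds $423$ at $-9/2$, and the
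denominator lies between $14$ and $34$. So $38k-\Psi_p>12r^2$. On the other hand,
$\frac14\Phi_p^2\le27\,(9/17)^2r^2<8r^2$.
\end{proof}

Return to the function $k(t)$ of Proposition \ref{FourPro}, and put
$$
w=k''-\Phi(k,k'),\qquad v=k'''-\Psi(k,k').
$$
By homogeneity, $\Phi(k,k')=O(t^{-12})$ and $\Psi(k,k')=O(|t|^{-15})$. Hence
\begin{equation}\label{EndsEq}
w\sim k'',\qquad v\sim k''',\qquad T\sim k''''\qquad\hbox{as }|t|\to\infty.
\end{equation}
In particular, $k$, $w$ and $T$ have the same sign for large $|t|$.

\begin{lem}\label{StepOne}
$S(w)\ge S(k)+2$.
\end{lem}

\begin{proof}
We check the hypothesis of Lemma \ref{HumpLem}(a). On a positive hump, $k$ attains its maximum.
At that point $k''\le0$ and $\Phi(k,0)>0$, so $w<0$.

Let $I$ be a negative hump, and suppose that $w\le0$ on $I$. After a shift of $t$, the function $k$ attains its minimum
$-M$ on $I$ at $t=0$. Take the trajectory of $V$ that starts at the point of $C$ with $q=0$,
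$\zeta=-2-\sqrt6$, $k_0=-M$, and let $k_*(t)$ and $a_*(t)$ be the values of $k_0$ and $a_*$ along it. They are
even functions. The product $r^3\zeta$ is constant along the trajectory. For $t>0$ we have $q>0$, so $\zeta$ and
$k_*$ increase until, at a finite time $\ell$, the function $k_*$ reaches zero at
$\zeta=-(4+4\sqrt6)/5>-3$. The polynomial $32-56\zeta-14\zeta^3-7\zeta^4$ equals $-640$ at
$\zeta=-4$ and $11$ at $\zeta=-3$. So, by (\ref{Id5}), $a_*$ is a nontrivial solution of $a_*''=28k_*a_*$ with
two zeroes in $(-\ell,\ell)$.

We claim that $k\le k_*$ on $(-\ell,\ell)$. Since $\Phi$ is even in $p$, it is enough to treat $t\ge0$. Write
$k_*'=h(k_*)$ on $[0,\ell]$, which defines $h$ on $[-M,0]$. First we show that $k'\le h(k)$ for
$t\in I$, $t\ge0$. If $k'(t)>0$, let $(t_1,t]$ be the maximal interval ending at $t$ on which $k'>0$. Then $t_1\ge0$ and
$k'(t_1)=0$. On this interval regard $P=k'^2/2$ as a function of $k$, and let $P_*=h^2/2$. We have
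$$
\frac{dP}{dk}\le\Phi\big(k,\sqrt{2P}\big),\qquad\frac{dP_*}{dk}=\Phi\big(k,\sqrt{2P_*}\big),
$$
and $P=0\le P_*$ at the left end. The right side is locally Lipschitz in $P\ge0$, because for
$k<0$ the function $\Phi$ is smooth and even in $p$. Hence $P\le P_*$, that is, $k'\le h(k)$.

Let $\tau:[-M,0]\to[0,\ell]$ be the inverse function of $k_*$. Then $\tau(k(t))$ is continuous, and its derivative
is at most $1$ wherever $k(t)>-M$. So $\tau(k(t))\le t$, that is, $k(t)\le k_*(t)<0$ for
$t\in I\cap[0,\ell)$. In particular $I$ contains $[0,\ell)$, and the claim is proved.

By the Sturm comparison theorem, every solution of $a''=28ka$ now has a zero in $(-\ell,\ell)$. This
contradicts $a>0$.
\end{proof}

\begin{lem}\label{StepTwo}
$S(T)\ge S(w)+2$.
\end{lem}

\begin{proof}
By (\ref{InvEq}),
$$
w'=v-\Phi_pw,\qquad v'=T+(52k-\Psi_p)w,
$$
where $\Phi_p$ and $\Psi_p$ are evaluated at $(k,k')$. Put $y=v-\varphi w/2$. Since
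$\varphi'=28k-\varphi^2$, we get
\begin{align*}
w'&=y+(\tfrac12\varphi-\Phi_p)\,w,\\
y'&=T-\tfrac12\varphi\,y+\Big(38k-\Psi_p-\tfrac14\Phi_p^2+\tfrac14(\varphi+\Phi_p)^2\Big)w.
\end{align*}
The last coefficient is nonnegative by (\ref{KeyEq}). By (\ref{EndsEq}), $y\sim k'''$, so $t\,wy<0$ for
large $|t|$. Lemma \ref{HumpLem} applies.
\end{proof}

Lemmas \ref{StepOne} and \ref{StepTwo} prove Proposition \ref{FourPro}, and with it the lower
bound of Theorem \ref{MainThm}.

\subsection{Sharpness}\label{SharpSection}

The frame $g_0(t)=\exp t(F-E/4)$ has period $2\pi$. Its projection to $G/B$ runs once over the circle
$\RP^1$, an orbit of the principal $PSL_2(\R)$. This curve is convex, since $PSL_2(\R)$ takes any
two of its points to $B$ and $w_0B$.

For a $2\pi$-periodic $U$ with $[E,U]=0$, solve (\ref{FrameEq}) with $g(0)=1$. The differential
of the map $U\mapsto g(2\pi)$ at $U=-E/4$ is
$$
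\dot U\mapsto\int_0^{2\pi}\mathrm{Ad}\,g_0(t)\,\dot U(t)\,dt.
$$
Split $\fg$ into irreducible $\fsl_2$-modules, one of them $\fm$, with highest vectors $Z_i$ of heights
$j_i$. The curve $\mathrm{Ad}\,g_0(t)Z_i$ is a trigonometric polynomial of degree $j_i$, and its $2j_i+1$
Fourier coefficients form a basis of the module. So the differential maps the space of sums
$\sum\psi_iZ_i$, where $\psi_i$ is a trigonometric polynomial of degree at most $j_i$, isomorphically onto $\fg$. It
annihilates $Z\cos mt$ for $m\ge d$. The implicit function theorem gives closed curves with
$$
U=-E/4+\varepsilon Z\cos mt+O(\varepsilon^2),
$$
the remainder lying in that finite-dimensional space. For small $\varepsilon\ne0$ they have exactly $2m$
vertices.

These curves are convex. Indeed, $\Gamma(t)$ and $\Gamma(t+s)$ are opposite when
$g(t)^{-1}g(t+s)$ lies in the open cell $Bw_0B$. By (\ref{ScaleEq}), for small $s$ the conjugate of this element by $\delta_s$ is
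close to $\exp F\in Bw_0B$, uniformly in $t$ and $\varepsilon$. The other pairs of points form a compact
set, and they remain opposite for small $\varepsilon$.

This completes the proof of Theorem \ref{MainThm}.

\section{Applications of the main theorem}

\subsection{Proof of Theorems \ref{EightThm}, \ref{TwelveThm} and \ref{QuadricThm}}
\label{ProofSection}

In each case we show that the osculating flags form a convex curve in $G/B$. Note first that the
osculating flags of a convex curve in $\RP^m$ at distinct points are transverse. Otherwise some
hyperplane would meet the curve at these two points with total multiplicity at least $m+1$.

\medskip

Let $\gamma$ be as in Theorem \ref{EightThm}. Differentiating $\omega(\gamma,\gamma')=0$ gives
$\omega(\gamma,\gamma'')=0$. So the tangent line is Lagrangian and the osculating plane is
$\gamma^\perp$. Such flags form the manifold $G/B$ for $\fg=\fsp_4(\R)$, and transverse flags are opposite. For a
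local lift $g$ of the osculating flag, the matrix $g^{-1}g'$ has nonzero entries on the first subdiagonal
and zeroes below it. So the curve of flags is convex. The first paragraph of the proof of Lemma \ref{ThetaLem} is valid in any
parameter. It gives (\ref{FourthEq}) and shows that the two definitions of $\theta$ agree. Theorem
\ref{MainThm} applies with $d=4$.

\medskip

Let $\gamma$ be as in Theorem \ref{TwelveThm}. The flag manifold of $G_2$ consists of the pairs
(line $\subset$ plane) in $\R^7$ such that octonion multiplication vanishes on the plane. The
annihilator of a null imaginary octonion is totally null, so the plane spanned by $\gamma$ and $\gamma'$ has this property. Choose a local lift
$g$ with $gv_0\in\R\gamma$ and $gv_1\in\R\gamma+\R\gamma'$. Then $g^{-1}g'$ maps $v_0$ into
$\R v_0+\R v_1$. The five negative root vectors other than $f_\beta$ map $v_0$ to nonzero multiples of
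$v_1,\dots,v_5$. Hence $g^{-1}g'\in af_\alpha+bf_\beta+\fb$, and $ab\ne0$ because
$\gamma,\gamma',\gamma''$ are independent.

It follows that $g$ takes the flag defined by $v_0,\dots,v_6$ to the full osculating
flag. Two transverse full flags have no nontrivial unipotent element in their common stabilizer, so the corresponding points of $G/B$ are
opposite. As before, the proof of Lemma \ref{ThetaLem} gives (\ref{SeventhEq}), and Theorem \ref{MainThm}
applies with $d=6$.

\medskip

Let $\gamma$ be as in Theorem \ref{QuadricThm}. For $\fg=\fso(n,n)$, the manifold $G/B$ consists of the chains of
isotropic subspaces of dimensions $1,\dots,n-1$. Condition (b) of Definition \ref{QuadricDef} says
that the osculating chains are pairwise opposite. We use the basis of Section \ref{OrthSection}. By (a), for a
local lift $g$, the operator $g^{-1}g'$ lowers the height of each of $e_1,\dots,e_{n-1}$ by at most one, so it
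lies in $\sum a_if_i+\fb$. The independence of the derivatives gives $a_1\cdots a_{n-2}\ne0$, and
$\langle\gamma^{(n-1)},\gamma^{(n-1)}\rangle\ne0$ gives $a_+a_-\ne0$. So the curve of flags is convex.

Now let $g$ be the canonical frame, take $\gamma=ge_1$, and write $\gamma^{(i)}=g\xi_i$. Then
$$
\xi_{i+1}=\xi_i'+(F+U_{\fh})\xi_i+\theta Z\xi_i.
$$
The operator $Z$ kills the vectors of $\nu^\perp$ of height greater than $1-n$ and sends $e_{-1}$ to a nonzero
multiple of $\nu$. By induction, for $i\le2n-2$ the vector $\xi_i$ lies in $\nu^\perp$ and equals $F^ie_1$ plus
terms of greater height. These vectors form a basis of $\nu^\perp$, and the $\nu$-component of $\xi_{2n-1}$ is a nonzero
constant times $\theta$. So the flattenings are the vertices, and Theorem \ref{MainThm} applies with
$d=n$.

\medskip

The curves of Section \ref{SharpSection} with $m=d$ attain all three bounds. In the first two cases they give
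$C^\infty$-small perturbations of a rational normal curve, which are convex in the sense of Section
\ref{CurveSection}.

\subsection{Conjectures}

In rank two, $d$ is the Coxeter number. In higher rank one may consider the curves that are
as close to the principal circles as possible, in the sense that only their top invariant is nonzero.

\begin{con}
Let $\fg$ be a split simple Lie algebra of rank at least two, with Coxeter number $h$ and highest root
vector $Z$. If a closed convex curve in $G/B$ has $U=-uE+\theta Z$, then $\theta$ has at least $2h$
zeroes.
\end{con}

\noindent
Theorem \ref{MainThm} proves this in rank two. For $\fg=\fsl_{2j+1}(\R)$ it follows from the argument
of \cite{GMO}, because $L_0$ is then skew-adjoint and $\theta$ is orthogonal to the products of
solutions of $L=L_0+\theta$.

It would also be interesting to find polygonal versions of Theorems \ref{EightThm} and
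\ref{TwelveThm} in the spirit of \cite{OT2}. The natural objects are the positive configurations of flags of
\cite{FG}, but we do not know the right definition of a discrete vertex for them.

\end{document}
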